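# Shortcuts for Planar Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected planar graph whose edges are line segments in $\mathbb R^d$, such as a polygonal path, a cycle, a tree, or a plane network. We want to add $k$ straight *shortcuts* to $G$ so that its diameter becomes as small as possible. The number $k$ is part of the input.

For fixed $\varepsilon$ and $d$, we give a polynomial-time algorithm that uses at most $(1+\varepsilon)k$ shortcuts and comes within a factor $1+\varepsilon$ of the best diameter attainable with $k$ shortcuts. The diameter may be measured between the vertices or between all points of $G$. The extra shortcuts cannot be avoided: without them the problem has no approximation scheme unless $\mathrm P=\mathrm{NP}$, even for crossing-free trees in the plane. Hard budgets are rare, however. On every planar network we obtain the factor $1+\varepsilon$ with no extra shortcuts for all but an $\varepsilon$-fraction of the values of $k$.

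## 1 Introduction

How much can a few new links reduce the diameter of a network, and where should they go? Chung and Garey [9] studied the first question for cycles, and Chung [8] posed the second as an algorithmic problem. When all edges have unit length, the problem is NP-hard and can be approximated within a factor 2, up to an additive constant [6, 22]. Demaine and Zadimoghaddam [12] considered shortcuts of equal length and showed that a larger budget allows better ratios. For general lengths and costs, Frati et al. [16] gave a fixed-parameter 4-approximation.

In the geometric version, a shortcut is as long as the distance between its endpoints. Most algorithms here concern one or two shortcuts. Große et al. [19], Wang [24] and Bilò [4] find the best single shortcut for a path or a tree. In the continuous setting, De Carufel et al. treat one shortcut for paths and trees and two for convex cycles [10, 11], and Garijo et al. [18] treat one shortcut for a plane network.

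Much less is known for larger $k$. Bae et al. [2] determined the optimal diameter of the unit circle for $k\le7$, and proved that it is $2+\Theta(k^{-2/3})$ in general. Even for this one curve, much of their work goes into controlling paths that combine several shortcuts. Ahn et al. [1] obtained tight bounds for shortcuts of length zero on certain cycles and stars. Bilò et al. [5] gave a 4-approximation for trees in a metric space, and a $(1+\varepsilon)$-approximation for trees with few leaves when $k=o(\sqrt{\log n})$. On trees the radius can be minimized exactly [20], which yields a factor 2 for the diameter. We are not aware of an approximation scheme for unrestricted $k$, even for polygonal paths.

We study the problem for arbitrary $k$ and arbitrary planar networks. A *network* is a connected graph $G=(V,E)$ whose $n$ vertices are placed in $\mathbb R^d$, for a fixed $d$, and whose edges are line segments. It is *planar* if the abstract graph is planar. The drawing may have crossings, but these are not junctions. The *points* of $G$ are its vertices in the *discrete* version, and all points of its edges in the *continuous* version. A *shortcut* joins two points $x,y$ and has their Euclidean distance $|xy|$ as its length.

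For a set $S$ of shortcuts, $\operatorname{diam}(S)$ is the largest distance in $G+S$ between two points of $G$, and $\operatorname{diam}(k):=\inf_{|S|\le k}\operatorname{diam}(S)$. We follow the model of [2]: a shortcut can be entered only at its endpoints, and its interior points do not count towards the diameter. (They do count in [10, 11, 18].) Our algorithms run on the real RAM.

We prove the following, for both the discrete and the continuous version.

- For every fixed $\varepsilon>0$ and every planar network, we can find in polynomial time a set $S$ with $|S|\le(1+\varepsilon)k$ and $\operatorname{diam}(S)\le(1+\varepsilon)\operatorname{diam}(k)$ (Theorem 12).
- For every $K$, the same diameter bound can be achieved with $|S|\le k$ for all but $\varepsilon K$ of the budgets $k\in[K,2K)$ (Theorem 14).
- It cannot be achieved with $|S|\le k$ for all budgets unless $\mathrm P=\mathrm{NP}$, even for crossing-free trees in the plane (Theorem 15).
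- The first result fails for non-planar networks unless $\mathrm P=\mathrm{NP}$ (Theorem 16).

We use Baker's shifting technique [3], shortest-path separators with portals [14, 23], and rounded distance vectors. Such tools underlie the bicriteria schemes for $k$-center in planar graphs [13, 15]. They do not apply directly here, since shortcuts destroy planarity and the diameter constrains all *pairs* of points. We overcome this with two ideas. First, a few extra shortcuts ensure that, outside a constant number of parts of the network, the pairwise constraints reduce to constraints on single vertices (Section 4). Second, we cut each shortcut into two halves with labels from a constant-size set. The halves can be placed independently and paired up at the end, provided that their numbers match (Section 5).

## 2 The stations and the hubs

Until Theorem 12 we consider the discrete version, with $G$ planar and scaled so that $\operatorname{diam}(k)\le1$. In particular, $|uv|\le1$ for all $u,v\in V$. We write $d_G$ for the distance in $G$. Fix $\delta$ such that $1/\delta$ is an integer of size at least 100, and set
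$$\eta:=\delta^3/10,\qquad t:=600/\delta^3 .$$
A *constant* is a number that depends only on $\delta$ and $d$.

Let $Q\subseteq V$ be a maximal set of vertices at pairwise Euclidean distance more than $\eta$. We call its elements *hubs*. A packing argument gives $|Q|\le(1+2/\eta)^d$. For every vertex $v$ we fix a hub $q(v)$ with $|v\,q(v)|\le\eta$. Our solution will contain a shortcut between every two hubs. To *connect* a vertex $z$ means to add the shortcut from $z$ to $q(z)$.

**Observation 1.** *If all hubs are joined to each other, then a connected vertex $z$ is within distance $|zq|+2\eta$ of each hub $q$, and within distance $|zz'|+4\eta$ of each connected vertex $z'$.*

So one shortcut per vertex buys nearly straight travel between connected vertices. We idealize this as follows. A *plan* is a pair $(Z,S)$, where $Z\subseteq V$ is a set of *stations* and $S$ is a set of shortcuts. Its *cost* is $|Z|+|S|$. The graph $H(Z,S)$ consists of

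- the edges of $G$,
- a *station edge* of length $|zz'|$ for all $z,z'\in Z$, and
- the shortcuts $xy\in S$, each with length $|xy|+5\eta$.

The *toll* $5\eta$ will pay for rounding errors. Every path in $H(Z,S)$ is at least as long as the Euclidean distance between its ends. A *run* of a path is a maximal subpath in $G$, possibly a single vertex. The *weight* $\mu(v)$ of a vertex is the number of shortcuts of $S$ at $v$, plus one if $v\in Z$. The total weight $\mu(V)$ is at most twice the cost.

To *dissolve* a shortcut means to remove it from $S$ and to make both its endpoints stations.

**Observation 2.** *Dissolving a shortcut does not increase any distance in $H(Z,S)$. It raises the cost by at most one, and does not raise it if an endpoint was already a station.*

A shortest path may use many shortcuts, so the tolls could add up. A few stations prevent this.

**Lemma 3.** *There is a plan $(Z,S)$ of cost at most $(1+\delta)k$ with $|S|\le k$ such that $H(Z,S)$ has diameter at most $1+5\delta$.*

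*Proof.* Let $S$ be an optimal set of shortcuts, and ignore the tolls for now. Call a path in $G+S$ *busy* if it has length at most $\delta$ and contains exactly $1/\delta$ shortcuts. Choose a maximal family of busy paths of which no two share a shortcut. Mark their shortcuts, and put a station at one end of each path. There are at most $\delta k$ stations.

By maximality, a path without marked shortcuts has no busy subpath. If its length is $L$, it therefore contains at most $(L/\delta+1)/\delta$ shortcuts.

Let $\gamma$ be a shortest path in $G+S$. If it uses marked shortcuts, let $x$ be the start of the first one and $y$ the end of the last one. Each of $x$ and $y$ is joined to a station by a path of length at most $\delta$ with at most $1/\delta$ shortcuts. We replace the portion of $\gamma$ from $x$ to $y$ by these two paths and a station edge. That edge has length at most $|xy|+2\delta$, so the length of $\gamma$ grows by at most $4\delta$.

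In either case we obtain a route of length at most $1+4\delta$ that uses at most $1/\delta^2+4/\delta\le2/\delta^2$ shortcuts. Its tolls sum to at most $10\eta/\delta^2=\delta$. ∎

## 3 Cutting the network into parts

We now partition $V$ into parts of constant weight. The partition depends on the unknown plan, but its parts come from a small family that we can compute.

### 3.1 Bands

Fix a vertex $o$ and a shortest-path tree of $G$ rooted at $o$. A *root path* is a path in this tree that starts at $o$. Let $W:=4/\delta$. For a *shift* $\sigma\in\{0,4,\dots,W-4\}$ and an integer $i$, define the *band* $V_i$ and the *extended band* $V_i^+$ by
$$V_i:=\{v: 0\le d_G(o,v)-\sigma-iW<W\},\qquad V_i^+:=\{v:-2\le d_G(o,v)-\sigma-iW<W+2\}.$$
A path in $G$ of length at most 2 that starts in $V_i$ stays in $V_i^+$. The *margin* is the set of vertices that lie in two extended bands. The margins of the $1/\delta$ shifts are pairwise disjoint.

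**Lemma 4.** *There are a shift $\sigma$ and a plan $(Z_0,S)$ of cost at most $(1+6\delta)k$ such that $H(Z_0,S)$ has diameter at most $1+5\delta$, and*

1. *every vertex is incident to at most $1/\delta$ shortcuts of $S$;*
2. *the margin contains no endpoint of a shortcut of $S$, and at most $3\delta k$ stations.*

*Proof.* Take the plan of Lemma 3. At most $2\delta k$ vertices are incident to more than $1/\delta$ shortcuts. Make them stations and dissolve their shortcuts. The cost is now at most $(1+3\delta)k$, so $\mu(V)\le3k$, and for some shift the margin has weight at most $3\delta k$. Dissolve all shortcuts with an endpoint in this margin. This adds at most $3\delta k$ to the cost. Every station in the margin had positive weight before this step, so there are at most $3\delta k$ of them. ∎

### 3.2 Slices

A *hierarchy* is a family of non-empty subsets of $V$ that contains $V$, in which any two members are nested or disjoint, and in which every member with at least two vertices is the disjoint union of two members, its *children*. A *slice* is a non-empty set $C\setminus C'$, where $C$ is a member and $C'\subset C$ is a member or empty. There are $O(n^2)$ slices.

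The next lemma is where we use planarity.

**Lemma 5.** *We can compute in polynomial time a hierarchy $\mathcal H$, and three root paths for each $C\in\mathcal H$, such that every edge with exactly one endpoint in $C$ has an endpoint on one of these paths.*

*Proof.* For a planar graph with a rooted spanning tree, one can compute a tree decomposition in which each bag is the union of at most three root paths [14]. (Triangulate the graph. The duals of the non-tree edges form the decomposition tree, and the bag of a triangle consists of the root paths of its corners.)

Root this decomposition. For each $v\in V$, attach a new leaf to a node whose bag contains $v$, and give it the same bag. Then make the tree binary by duplicating nodes. For a node $\tau$, let $C_\tau$ be the set of vertices whose leaves lie in the subtree of $\tau$. The non-empty sets $C_\tau$ form a hierarchy.

Let $uv$ be an edge with $u\in C_\tau$ and $v\notin C_\tau$. Some bag contains both $u$ and $v$, so one of them occurs both inside and outside the subtree of $\tau$. That vertex lies in the bag of $\tau$. ∎

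For a shift $\sigma$, let $\mathcal H_\sigma$ consist of the non-empty sets among $C\cap V_i$ and $\bigcup_{j\le i}V_j$, for $C\in\mathcal H$ and $i\in\mathbb Z$. This is again a hierarchy.

**Lemma 6.** *Consider a shift $\sigma$ and a plan of cost at most $3k/2$ with at most $1/\delta$ shortcuts at each vertex. Then $V$ can be partitioned into slices $P$ of $\mathcal H_\sigma$, called* parts, *each with a* region *$R_P\supseteq P$ and a set $\Pi_P\subseteq V$ of* portals, *such that:*

*(a) $\mu(R_P)\le t$ and $|\Pi_P|\le t$ for each part, and $\sum_P|\Pi_P|\le\delta k$.*

*(b) Every vertex lies in at most two regions. A vertex outside the margin lies only in the region of its own part.*

*(c) A path in $G$ of length at most 2 that starts in $P$ either stays in $R_P$ or contains a vertex $u$ with $d_G(u,\Pi_P)\le\delta$.*

*Proof.* Fix $i$ and put $\nu(J):=\mu(J\cap V_i^+)$. Every single vertex has weight at most $t$. We partition $V$ into slices $J$ of $\mathcal H$ with $\nu(J)\le t$ by the following recursion, starting with $C=V$.

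If $\nu(C)\le t$, output $C$. Otherwise descend from $C$, always to the heavier child, and let $C'$ be the last member reached with $\nu(C\setminus C')\le t$. Output $C\setminus C'$ if it is non-empty. If $C'$ is a single vertex, output it. If not, recurse on both children of $C'$.

We claim that for $\nu(C)>t$ at most $4\nu(C)/t-1$ sets are output. If $C'$ has no child of weight above $t$, there are at most three. If it has one such child $C_1$, then $\nu(C_1)<\nu(C)-t$ by the choice of $C'$, and by induction there are at most $2+(4\nu(C_1)/t-1)$. If it has two, there are at most $1+(4\nu(C)/t-2)$. The claim follows.

Each output set $J=C\setminus C'$ that meets $V_i$ gives a part $P:=J\cap V_i$ with region $R_P:=J\cap V_i^+$. This ensures (b). If $\nu(V)\le t$, then $J=V$ and we take no portals. Otherwise consider the at most six root paths of $C$ and $C'$. Each meets $V_i^+$ in a subpath of length at most $W+4$. On each subpath we greedily choose at most $(W+4)/\delta+1$ portals so that all its vertices are within distance $\delta$ of a portal. Thus $|\Pi_P|\le25/\delta^2\le t$.

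A path as in (c) stays in $V_i^+$. If it leaves $J$, then it contains a vertex of one of these subpaths by Lemma 5. This proves (c).

Finally, $\sum_i\mu(V_i^+)\le2\mu(V)\le6k$. So at most $24k/t$ parts have portals, and the number of portals is at most $(24k/t)(25/\delta^2)=\delta k$. ∎

## 4 From pairs to single vertices

Fix $\sigma$ and $(Z_0,S)$ as in Lemma 4, and apply Lemma 6 to them. Let $Z$ consist of $Z_0$ and all portals, and put $H:=H(Z,S)$. The plan $(Z,S)$ has cost at most $(1+7\delta)k$ and at most $4\delta k$ stations in the margin. The diameter of $H$ is at most $1+5\delta$.

A *profile* is a function from $Q$ to $\Lambda:=\{0,\eta,2\eta,\dots,2\}\cup\{\infty\}$. It should be read as a list of upper bounds on the distances to the hubs. The number of profiles is constant. Two profiles $a,b$ are *compatible* if $a(q)+b(q)\le1+14\delta$ for some hub $q$.

For a vertex $v$ and a hub $q$, let
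$$f(v,q):=\min_{z\in Z}\big(d_H(v,z)+|zq|\big),$$
which is $\infty$ if $Z$ is empty. The profile $a_v$ of $v$ is defined by letting $a_v(q)$ be the least element of $\Lambda$ that is at least $f(v,q)+3\delta$.

**Lemma 7.** *If a shortest path in $H$ from $v$ to $w$ contains a vertex $u$ with $d_G(u,Z)\le\delta$, then $a_v$ and $a_w$ are compatible.*

*Proof.* Let $z$ be a station with $d_G(u,z)\le\delta$, and let $q=q(z)$. Then $f(v,q)\le d_H(v,u)+\delta+\eta$, so $a_v(q)\le d_H(v,u)+4\delta+2\eta$. The same holds for $w$. The sum is at most $1+13\delta+4\eta\le 1+14\delta$. ∎

Call $v$ *safe* if $a_v$ is compatible with $a_w$ for every $w\in V$, including $w=v$. The next lemma shows that the unsafe vertices are confined to a constant number of parts, and that these can be handled at constant cost.

**Lemma 8.** *There are a constant $\kappa_1$, a union $U$ of at most $\kappa_1$ slices of $\mathcal H_\sigma$, and a set $Y$ of at most $2t\kappa_1$ vertices, such that every vertex outside $U$ is safe and any two vertices of $U$ have distance at most $1+9\delta$ in $H(Y,\emptyset)$.*

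*Proof.* For every profile that occurs, choose one vertex with this profile as its representative. Let $v$ be unsafe. Then $a_v$ is incompatible with $a_w$ for some representative $w$. Let $\gamma$ be a shortest path in $H$ from $w$ to $v$. By Lemma 7, $\gamma$ does not come within $d_G$-distance $\delta$ of a station. In particular it uses no station edge. Because of the tolls, it uses at most $h:=2/(5\eta)$ shortcuts.

All portals are stations. So by Lemma 6(c), each run of $\gamma$ stays in the region of the part containing its first vertex. This region has weight at most $t$ in the plan $(Z_0,S)$. Hence the first vertex of a run leaves at most $t$ possibilities for the first vertex of the next run. Given $w$, there are thus at most $\sum_{j=0}^ht^j$ possibilities for the first vertex $u$ of the last run.

Now apply (c) to the last run in reverse. It shows that $u\in R_P$, where $P$ is the part containing $v$. By (b), each $u$ allows at most two such parts. Since the number of representatives is constant, the unsafe vertices lie in at most a constant number $\kappa_1$ of parts. Let $U$ be their union. Let $Y$ consist of their portals, and of all vertices in their regions that have positive weight in $(Z_0,S)$.

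Let $v,w\in U$, and consider a shortest path between them in $H(Z_0,S)$. If it lies in $G$, we are done. Otherwise its first run ends in a vertex of positive weight, so by (c) this run contains a vertex within $d_G$-distance $\delta$ of $Y$. The same holds for the last run. We replace the portion between these two vertices by a walk to $Y$, a station edge, and a walk back. The result lies in $H(Y,\emptyset)$ and is longer by at most $4\delta$. ∎

## 5 The algorithm

### 5.1 Ports, kits, and certificates

A *type* is a tuple $(q^+,a^+,q^-,a^-)$ of two hubs and two profiles. The number of types is constant. A *port* consists of a type, a sign $s\in\{+,-\}$, and a vertex $x$ with $q(x)=q^s$. It stands for one half of a shortcut whose other half has not yet been chosen. Its *demand* is the profile $a^s$.

An *item* is a port or a station, located at a vertex. Every item makes an *offer* for each hub $q$:

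- a station at $z$ offers $|zq|+2\eta$;
- a port of type $(q^+,a^+,q^-,a^-)$ and sign $s$ offers $|q^+q^-|+2\eta+a^{-s}(q)$.

A *kit* $X$ is a multiset of at most $2t$ items. Let $\operatorname{val}_X(v,q)$ be the minimum, over the items of $X$, of the $d_G$-distance from $v$ to the item plus its offer for $q$. We say that $X$ *gives* a profile $a$ to $v$ if $\operatorname{val}_X(v,q)\le a(q)$ for all $q\in Q$. The kit is *valid* if, for each of its ports, it gives the demand of that port to the vertex of that port.

A *guess* consists of

- a shift $\sigma$;
- a union $U$ of at most $\kappa_1$ slices of $\mathcal H_\sigma$, and a set $Y$ of at most $2t\kappa_1$ vertices, such that any two vertices of $U$ have distance at most $1+9\delta$ in $H(Y,\emptyset)$;
- sets of profiles $\mathcal A\subseteq\mathcal B$ such that every profile in $\mathcal A$ is compatible with every profile in $\mathcal B$.

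The guesses can be listed in polynomial time. For a given guess, a kit *serves* a slice $P$ if it is valid, gives each $v\in P\setminus U$ some profile in $\mathcal A$, and gives each $v\in P\cap U$ some profile in $\mathcal B$.

A *certificate* is a partition of $V$ into slices of $\mathcal H_\sigma$, with a serving kit for each slice, such that every type occurs equally often with both signs in total. Its *cost* is the number of stations plus half the number of ports, summed over all kits.

**Lemma 9.** *From a certificate of cost $c$ we can construct at most $c+\kappa$ shortcuts with diameter at most $1+14\delta$, where $\kappa:=|Q|^2+2t\kappa_1$.*

*Proof.* Join all hubs to each other, and connect all vertices of $Y$ and all stations of the kits. For each type, match its positive ports arbitrarily with its negative ports, and add a shortcut for each matched pair. These are at most $c+\kappa$ shortcuts.

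We claim that every offer is honest: if an item at $x$ offers $\omega<\infty$ for $q$, then $x$ is within distance $\omega$ of $q$ in the augmented network. There are finitely many offers, so we can use induction on $\omega$. For a station, the claim is Observation 1.

Consider a port of sign $s$ at $x$, matched with a port at $y$. Then $|xy|\le|q^+q^-|+2\eta$, and the port at $y$ has demand $a^{-s}$. Its kit is valid, so it contains an item at some vertex $x'$ whose offer $\omega'$ satisfies
$$d_G(y,x')+\omega'\le a^{-s}(q)<\omega .$$
By induction, $y$ is within distance $a^{-s}(q)$ of $q$. The claim follows.

Consequently, a profile given to a vertex bounds its distances to the hubs. Two vertices that are not both in $U$ are given compatible profiles, so they are within distance $1+14\delta$. For two vertices of $U$, some shortest path in $H(Y,\emptyset)$ uses at most one station edge. By Observation 1 their distance is at most $1+9\delta+4\eta$. ∎

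### 5.2 A cheap certificate exists

**Lemma 10.** *Some guess has a certificate of cost at most $(1+12\delta)k$.*

*Proof.* Take $\sigma$, $(Z,S)$, $U$ and $Y$ from Section 4. Put $\mathcal A:=\{a_v:v\notin U\}$ and $\mathcal B:=\{a_v:v\in V\}$. By Lemma 8, this is a guess.

We apply Lemma 6 a second time, now to the plan $(Z,S)$. From here on, parts, regions and portals refer to this second application. We leave $Z$, $f$ and the profiles $a_v$ unchanged.

Split each shortcut $xy\in S$ into a positive port at $x$ and a negative port at $y$, both of type $(q(x),a_x,q(y),a_y)$. The kit $X_P$ of a part $P$ consists of the ports in $R_P$ and of stations at the vertices of $(Z\cap R_P)\cup\Pi_P$. By Lemma 6(a), it has at most $2t$ items.

No port lies in the margin, so by (b) each port belongs to exactly one kit, that of its own part. The types are therefore balanced. Only the stations in the margin can occur in two regions. The cost is thus at most $(1+7\delta)k+4\delta k+\delta k$.

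It remains to show that $X_P$ gives $a_v$ to every $v\in P$. This implies that $X_P$ is valid and serves $P$. Fix a hub $q$ with $a_v(q)<\infty$, so that $f(v,q)\le2$. It suffices to prove
$$\operatorname{val}_{X_P}(v,q)\le f(v,q)+3\delta. \tag{1}$$

Choose a station $z$ and a path $\gamma$ in $H$ from $v$ to $z$ with $|\gamma|+|zq|=f(v,q)$. By the triangle inequality, we may assume that $z$ is the only station on $\gamma$. Let $\gamma_0$ be the first run of $\gamma$, and let $x$ be its last vertex. By (c), one of the following cases applies.

(i) *The run $\gamma_0$ contains a vertex $u$ within $d_G$-distance $\delta$ of a portal $p\in\Pi_P$.* We have $d_G(v,u)+|uq|\le f(v,q)$. The station at $p$ therefore shows that
$$\operatorname{val}_{X_P}(v,q)\le d_G(v,u)+\delta+(|uq|+\delta)+2\eta\le f(v,q)+3\delta .$$

(ii) *The vertex $x$ lies in $R_P$ and $x=z$.* The station at $z$ shows that $\operatorname{val}_{X_P}(v,q)\le f(v,q)+2\eta$.

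(iii) *The vertex $x$ lies in $R_P$, and $\gamma$ continues along a shortcut $xy$.* Then $f(y,q)\le f(v,q)-|\gamma_0|-|xy|-5\eta$. In particular $a_y(q)$ is finite, and it is at most $f(y,q)+3\delta+\eta$. Since $|q(x)q(y)|\le|xy|+2\eta$, the port at $x$ shows that
$$\operatorname{val}_{X_P}(v,q)\le|\gamma_0|+|xy|+4\eta+a_y(q)\le f(v,q)+3\delta .$$

This proves (1). ∎

Note that the errors do not accumulate along a path. The error at a portal is incurred only once, and the toll pays for the rounding at each shortcut.

### 5.3 Finding a cheapest certificate

**Lemma 11.** *For a given guess, we can find a cheapest certificate, or decide that there is none, in polynomial time.*

*Proof.* The *signature* of a collection of kits records its cost and, for each type, the number of positive ports minus the number of negative ports. Signatures add. Collections of at most $n$ kits have polynomially many signatures, because the number of types is constant.

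For $A\in\mathcal H_\sigma$, let $F(A)$ be the set of signatures of partitions of $A$ into slices with serving kits. Put $F(\emptyset):=\{0\}$. If $A$ is a single vertex, we compute $F(A)$ by trying all kits.

Otherwise, consider a partition of $A$ into slices. If no slice meets both children $A_1,A_2$ of $A$, then it consists of partitions of $A_1$ and $A_2$. Suppose a slice $C\setminus C'$ meets both. Then $C\supseteq A$, so the slice equals $A\setminus A'$, where $A':=A\cap C'$ is empty or a member properly contained in $A$. The other slices partition $A'$.

Hence $F(A)$ is the union of $F(A_1)+F(A_2)$ and of the translates of $F(A')$ by the signature of $X$, over all such $A'$ and all kits $X$ that serve $A\setminus A'$. There are polynomially many kits, and each can be tested in polynomial time. We compute the sets $F(A)$ bottom-up and trace back a cheapest balanced signature in $F(V)$. ∎

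We can now put the pieces together.

**Theorem 12.** *Fix $\varepsilon>0$ and $d$. Given a planar network in $\mathbb R^d$ and an integer $k$, we can compute in polynomial time a set $S$ of at most $(1+\varepsilon)k$ shortcuts with $\operatorname{diam}(S)\le(1+\varepsilon)\operatorname{diam}(k)$. This holds in both the discrete and the continuous version.*

*Proof.* Let $\Delta$ be the Euclidean diameter of $V$, so that $\Delta\le\operatorname{diam}(k)$. We may assume that $k\ge1$ and $\Delta>0$.

Consider the discrete version. If $k\le\kappa/\delta$, we try all sets of at most $k$ shortcuts. Otherwise we use $\operatorname{diam}(k)\le n\Delta$. We try the $O(\delta^{-1}\log n)$ values $D=(1+\delta)^j\Delta$ up to $(1+\delta)n\Delta$, scaling $D$ to 1 each time. One of them satisfies $\operatorname{diam}(k)\le D\le(1+\delta)\operatorname{diam}(k)$. For this value, Lemmas 9–11 produce at most $(1+12\delta)k+\kappa\le(1+13\delta)k$ shortcuts with diameter at most $(1+14\delta)D$. Among all solutions found within this budget, we return one of smallest diameter.

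Now consider the continuous version. Edges have length at most $\Delta$, so there is a set of $O(n/\delta)$ points that has every point of $G$ within $d_G$-distance $\delta\Delta$. If $k$ suffices to join all its pairs, we do so and obtain diameter at most $(1+2\delta)\Delta$.

Otherwise $k=O(n^2/\delta^2)$, and we subdivide each edge into $k/\delta$ equal pieces. Moving the endpoints of $k$ shortcuts to nearest vertices along their edges lengthens a shortest path by at most $2\delta\Delta/k$ per shortcut. So the discrete optimum of the subdivided network is at most $\operatorname{diam}(k)+2\delta\Delta$. Conversely, the continuous diameter of a discrete solution exceeds its discrete diameter by at most $\delta\Delta$. It thus suffices to solve the discrete version.

In both versions the budget and the diameter are off by a factor $1+O(\delta)$, and we choose $\delta$ to be a sufficiently small multiple of $\varepsilon$. ∎

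## 6 Without extra shortcuts

### 6.1 Most budgets are easy…

The extra shortcuts in Theorem 12 matter only where $\operatorname{diam}(k)$ drops sharply. We show that this cannot happen often.

**Lemma 13.** *For every network and every integer $K\ge1$, we have $\operatorname{diam}(\lceil K/2\rceil)\le122\operatorname{diam}(2K)$.*

*Proof.* Take any set of at most $2K$ shortcuts, and scale so that its diameter is 1. Every point is then within $d_G$-distance 1 of a fixed point $o$ or of an endpoint of a shortcut. Hence at most $4K+1$ points can have pairwise $d_G$-distance more than 2.

Let $N$ be a maximal set of points with pairwise $d_G$-distance more than 60, and suppose $|N|\ge2$. From each $p\in N$, follow a shortest path in $G$ towards another point of $N$. Edges have length at most 1, so we can pick a point on this path at a distance in $[4j,4j+1]$ from $p$, for each $j=0,\dots,7$. These $8|N|$ points have pairwise distance more than 2, so $8|N|\le4K+1$.

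In all cases, then, a star on $N$ has at most $K/2$ shortcuts. It achieves diameter at most $2(60+1)$. ∎

**Theorem 14.** *Fix $0<\varepsilon\le1$ and $d$. There is a polynomial-time algorithm that, given a planar network in $\mathbb R^d$ and a budget $k$, returns a set $S$ of at most $k$ shortcuts with the following guarantee. For every such network and every integer $K\ge1$, we have $\operatorname{diam}(S)\le(1+\varepsilon)\operatorname{diam}(k)$ for all but at most $\varepsilon K$ of the integers $k\in[K,2K)$.*

*Proof.* Let $\beta:=\varepsilon^2/25$. Apply Theorem 12 with accuracy $\beta$ and budget $k-\lfloor\beta k\rfloor$. This returns at most $k$ shortcuts. For $k\in[K,2K)$, their diameter is at most $(1+\beta)\operatorname{diam}(k-s)$, where $s:=\lfloor2\beta K\rfloor$. By telescoping, monotonicity and Lemma 13,
$$\sum_{k=K}^{2K-1}\ln\frac{\operatorname{diam}(k-s)}{\operatorname{diam}(k)}\le s\ln\frac{\operatorname{diam}(K-s)}{\operatorname{diam}(2K)}\le5s\le 10\beta K .$$
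The terms are non-negative, and $\ln(1+\varepsilon/2)\ge0.4\varepsilon$. So at most $25\beta K/\varepsilon=\varepsilon K$ terms exceed $\ln(1+\varepsilon/2)$. For all other $k$, the approximation ratio is at most $(1+\beta)(1+\varepsilon/2)\le1+\varepsilon$. ∎

### 6.2 …but some are hard

In the instance below, every shortcut has one endpoint essentially prescribed. The other endpoints must encode a decomposition of a complete graph into a clique and stars. Cameron and Horsley [7] proved a related NP-completeness result for star decompositions of complete multigraphs.

**Theorem 15.** *It is NP-hard to approximate $\operatorname{diam}(k)$ within a factor $1.0001$, even for crossing-free trees in the plane. This holds in both versions.*

*Proof.* We are given positive integers $b_1,\dots,b_r$ with sum $mB$, and ask whether they can be split into $m$ groups of sum $B$. This contains 3-Partition, so it is NP-hard even in unary encoding [17]. After scaling, we may assume that $B$ and all $b_i$ are multiples of $m+1$.

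*The tree.* A *block* consists of an *apex* that is joined by paths, called *legs*, to a number of *ends*. We use the following blocks:

- one *clique block* with $B$ legs of length 3;
- for each $i$, a *star block* with one *short* leg of length 2 and $b_i$ *long* legs of length 4;
- $\binom m2$ further star blocks, each with one short leg and one long leg.

Let $k$ be the total number of legs. There are also $B+m$ ends that belong to no block, which we call *centers*. Number all ends from 1 to $N$, first the centers and then block by block. Let $\xi:=10^{-6}/N$.

Place end $i$ at $(i\xi,i\xi)$, and join it by a horizontal edge to its *tip* at $(10,i\xi)$. Join each center to $o:=(-4,0)$, and join $o$ to $w:=(-16,0)$. The apex of a block lies at height 2 above the first end of the block. A leg runs vertically from its end to height 1, and then straight to the apex. Between heights $1/2$ and 1 we insert a meander of width less than $\xi/2$ that gives the leg its prescribed length. Finally, join every apex to $z:=(0,4)$, and join $z$ to $o$ via $(-4,4)$.

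This is a crossing-free tree $T$ of polynomial size. Below we ignore terms of order $N\xi$. They change each estimate by less than $10^{-4}$.

Call two block ends a *good pair* if they both belong to the clique block, or if they are the ends of the short leg and of a long leg of one star block. Good pairs have distance 6 in $T$, and all other pairs of block ends have distance at least 8. The number of good pairs is
$$\binom B2+mB+\binom m2=\binom{B+m}2,$$
which is also the number of pairs of centers.

*A partition gives diameter at most $26.0001$.* Choose a set $A$ of $B$ centers, and assign the $m$ groups to the other $m$ centers. We add one shortcut, of negligible length, from each block end to a center:

- The ends of the clique block go bijectively to $A$.
- The short ends of the star blocks of a group go to the center of that group, and their $B$ long ends go bijectively to $A$.
- Each further star block joins a different pair of centers outside $A$.

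Every two centers are now linked by a good pair, so all ends are within distance 6 of each other. Every point outside the edge $wo$ is within distance 10 of an end, and every point of $wo$ is within distance 16 of all ends. The diameter is therefore at most 26, up to the ignored terms.

*Diameter at most $26.004$ gives a partition.* Let $|S|\le k$ and $\operatorname{diam}(S)\le26.004$. Let $\Sigma$ be the open horizontal strip between heights $-1/4$ and $1/4$. A curve from $w$ to a tip that leaves $\Sigma$ has length at least $\sqrt{26^2+(1/2-N\xi)^2}>26.004$. So $w$ reaches every tip within $\Sigma$.

The part of $T$ in $\Sigma$ has $k+1$ components. One of them, $T_0$, contains $w$ and the centers, and there is one more for each block end. Each of the latter contains a tip. It follows that all shortcuts of $S$ lie in $\Sigma$ and form a spanning tree on these components.

Remove $T_0$ from this spanning tree. Each remaining subtree was attached to $T_0$ by one shortcut. If that shortcut ends on the path from $o$ to the tip of a center $c$, at a point other than $o$, we say that $c$ *owns* the block ends of the subtree. Each block end has at most one owner.

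Consider a shortest path between the tips of two distinct centers $c$ and $c'$. It cannot reach abscissa $-4$, as it would then have length at least 28. So it must leave $\Sigma$. It first leaves along the leg of an end owned by $c$, and last returns along the leg of an end owned by $c'$. The portions before and after these events each have length at least 10. Every excursion outside $\Sigma$ runs in $T$ between two different legs. Its length is 5.5 for a good pair and at least 7.5 otherwise. Hence there is exactly one excursion, and it belongs to a good pair with owners $c$ and $c'$.

Since the numbers agree, taking owners is a bijection from the good pairs to the pairs of centers. In particular, the ends of the clique block are owned by a set $A$ of $B$ distinct centers, and they use up all pairs within $A$.

Let $c(i)$ be the owner of the short end of the block for $b_i$. This block uses $b_i>m$ pairs containing $c(i)$, so $c(i)\notin A$. Each of the $m$ centers $c\notin A$ lies in $B+m-1$ pairs, and so $\sum_{c(i)=c}b_i\le B+m-1$. This sum and $B$ are multiples of $m+1$, so the sum is at most $B$. The total is $mB$, so all $m$ sums equal $B$.

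The theorem follows, since $26.004>1.0001\cdot26.0001$. ∎

## 7 Networks that are not planar

We finish by showing that Theorem 12 cannot be extended to all networks.

**Theorem 16.** *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds, for every network in $\mathbb R^2$ and every $k$, at most $1.1k$ shortcuts with diameter at most $1.2\operatorname{diam}(k)$. This holds in both versions.*

*Proof.* Minimum vertex cover is NP-hard to approximate within any factor below $7/6$ [21], and we may assume that the input graph $\Gamma$ is connected. Replace each edge of $\Gamma$ by a path of length 2, and attach a pendant path of length 1 to its midpoint. Join one vertex of $\Gamma$ to a new vertex $o$ by a path of length 2. Draw all these paths by going back and forth on a segment of length $0.01$ that starts at $o$, with all vertices of $\Gamma$ at the position of $o$. Finally, add a straight edge $ow$ of length 2.

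Given a vertex cover of size $k$, shortcuts from $o$ to the cover bring every point within distance 2 of $o$. So $\operatorname{diam}(k)\le4$.

Conversely, let $\operatorname{diam}(S)\le4.8$, and take a shortest-path tree from $w$ to the tips of the pendant paths. The path to the tip for an edge $e$ must use a shortcut. Its last shortcut cannot end on $ow$, since otherwise the path has length at least 6. So that shortcut ends in a point $x$ at distance at least $1.99$ from $w$, and the $d_G$-distance from $x$ to the tip is less than 3. Then $x$ lies on the paths that replace $e$, or at $d_G$-distance less than 1 from an endpoint of $e$. In both cases, any vertex of $\Gamma$ nearest to $x$ in $G$ is an endpoint of $e$.

The tree uses each shortcut in only one direction, so we obtain a vertex cover of size at most $|S|$. Trying all $k$ would approximate vertex cover within a factor $1.1$. ∎

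## 8 Conclusions

We have given a bicriteria approximation scheme for adding any number of shortcuts to a planar network. We have also shown that neither the slack in the budget nor the restriction on the network can simply be dropped. The proof of Theorem 12 uses only Lemma 5 and the bound on the number of hubs. With other constants, its discrete version therefore also holds for graphs of bounded treewidth, and in metric spaces of bounded doubling dimension.

The exponent of our running time is a very large function of $\varepsilon$. Is there an algorithm that runs in time $g(\varepsilon,d)\cdot n^{O(1)}$?

Our hard trees have vertices of large degree. Do polygonal paths and cycles admit an approximation scheme that uses at most $k$ shortcuts for *every* $k$? And can the slack in the diameter be removed if we keep the slack in the budget?

Finally, we have followed [2] in measuring distances only between points of the original network. Does Theorem 12 remain true when the points on the shortcuts also count, or when crossings become junctions?
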